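# Phase diagram of a conserved mass model of aggregation with a single chipping site

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase diagram of the single-chipper aggregation model of Jain and Barma, rigorously, in every dimension and for every bias. Mean field theory and simulations had placed the system in the Unpinned Aggregate (UA) phase in all cases except that of biased motion in one dimension. We show that there is a second exception. With bias in two dimensions the UA phase never occurs. The system instead passes from the Non Aggregate (NA) phase to the Pinned Aggregate (PA) phase when the density ρ crosses the chipping rate w. At this transition the mean mass on the chipper is of order $L^2/\sqrt{\log L}$, where L is the side of the lattice. Without bias, or in three or more dimensions, we prove that the UA phase occurs at all densities. For totally biased motion in one dimension, we show that the critical mass on the chipper is asymptotic to $w\sqrt{L\log L}$, and we find its form throughout the critical window.

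## I. Introduction

Masses that diffuse, coalesce and fragment provide some of the simplest nonequilibrium phase transitions. If every site can chip off monomers, an infinite aggregate appears above a critical density [1,2]. To study the effect of quenched disorder, Jain and Barma [3] allowed chipping at one fixed site only, the chipper. They distinguished three phases by the location of infinite aggregates, that is, clusters with mass proportional to the volume.

**Pinned Aggregate (PA) phase:** The chipper always holds an infinite aggregate, and the bulk holds none.

**Unpinned Aggregate (UA) phase:** The chipper is empty for a finite fraction of the time. Infinite aggregates can be present on it and in the bulk together.

**Non Aggregate (NA) phase:** There is no infinite aggregate anywhere.

The mean field theory of [3] gives the UA phase in all cases. On the basis of simulations in $d=1$ and $d=2$, it was concluded there that this fails only for biased motion in $d=1$, where an NA–PA transition occurs. The critical behaviour was estimated from numerical fits. We know of no later work that revisits this phase diagram.

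We prove that the transition occurs exactly when the motion is biased and $d\le2$. The reason for the new case is a difference between two time scales. With a drift in two dimensions, a cluster finds the chipper in a time of order $L^2$. The separation of two clusters has no drift, so they need a time of order $L^2\log L$ to meet. Clusters are therefore captured just before they become macroscopic. Since the margin is only logarithmic, the transition is easy to miss on small lattices.

Our method is to compare the model with an open system, in which the chipper is a perfect source and sink. Aggregation with a localised source was studied in [3–7]. In particular, Sachdeva and Barma [7] found that in one dimension the total mass of an open system has giant fluctuations without bias and Gaussian ones with bias. We use the duality between coalescing walks and the voter model [8], here with one zealot [9]. Our argument in Section IV A follows the martingale approach of Chen, Choi and Cox [10] to the Wright–Fisher limit of voter models [11]. Cluster masses were expressed as time integrals of Wright–Fisher diffusions, for a different model, in [12].

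Section II defines the model, states the results and sets up the comparison. Section III develops the dual process. We treat the UA phase in Section IV and the asymmetric models in two and one dimensions in Sections V and VI. Section VII is a summary.

## II. The model and its phases

### A. The model

Consider a periodic hypercubic lattice with $V=L^d$ sites and total mass $M=\lfloor\rho V\rfloor$. Let $p(\delta)$ be a probability distribution on the $2d$ unit vectors, with $p(\delta)+p(-\delta)>0$ for every δ. The motion is *unbiased* if $p(\delta)=p(-\delta)$ for all δ, and *biased* otherwise.

The whole mass $m_x$ at a bulk site $x\ne0$ moves to $x+\delta$ at rate $p(\delta)$. If the mass $M_0$ at the origin is positive, one monomer moves from there to δ at rate $wp(\delta)$. Masses on the same site add. Up to the unit of time, this includes the cases considered in [3].

The state $M_0=M$ can be reached from every state, so the steady state is unique. We write
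$$s_0=P(M_0>0),\qquad B=M-M_0,\qquad m_{\max}=\max_{x\ne0}m_x .$$
Limits refer to $L\to\infty$. Positive constants $c,C$ may change from line to line and may depend on $d,p,\rho,w$, but not on L. The notation $f\asymp g$ means $cg\le f\le Cg$ for large L.

### B. The phases

We define the phases as follows, with convergence in probability.

- **PA:** $s_0\to1$, $M_0/V\to\rho-w>0$ and $m_{\max}/V\to0$.
- **NA:** $s_0\to\rho/w$, $M_0/V\to0$ and $m_{\max}/V\to0$.
- **UA:** $\limsup s_0<\min(1,\rho/w)$, and $\liminf P(M_0\ge\epsilon V,\ m_{\max}\ge\epsilon V)>0$ for some $\epsilon>0$.

**Result 1 (phase diagram).** *If the motion is unbiased, or if $d\ge3$, the system is in the UA phase for all $\rho,w>0$. If the motion is biased and $d\le2$, it is in the NA phase for $\rho\le w$ and in the PA phase for $\rho>w$.*

**Result 2 (UA phase).** *Let $d\ge3$, or let $d=2$ without bias. Define $\kappa$ by Eq. (8), so that $\kappa=1$ without bias. Put $\mu_n=j_{\kappa-1,n}^2/4\kappa$, where $j_{\nu,n}$ is the n-th positive zero of the Bessel function $J_\nu$. Let $X=\sum_ne_n/\mu_n$, with $e_n$ independent unit exponentials. Then*
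$$\langle(X-\rho/w)_+\rangle\le\liminf(1-s_0)\le\limsup(1-s_0)\le P(X\ge\rho/w).$$
*As $\rho/w\to\infty$, both bounds are asymptotic to constant multiples of $e^{-\mu_1\rho/w}$.*

Without bias $\mu_1\simeq1.446$. The mean field value $1-s_0=w/(\rho+w)$ of [3] thus has the wrong form at high density in every dimension $d\ge2$.

**Result 3 (two dimensions).** *For any nonzero bias in $d=2$,*
$$\begin{aligned}&1-s_0\le L^{-c}&&(\rho>w),\\ &\langle M_0\rangle\asymp L^2/\sqrt{\log L}&&(\rho=w),\\ &cL^2/\log L\le\langle M_0\rangle\le CL^2/\sqrt{\log L}&&(\rho<w).\end{aligned}$$

**Result 4 (one dimension).** *Let $d=1$ and $p(+1)=1$. For $\rho>w$,*
$$-\frac1L\log(1-s_0)\to\rho\log\frac\rho w-(1+\rho)\log\frac{1+\rho}{1+w}.$$
*For $\rho<w$, $\langle M_0\rangle\asymp\sqrt L$. Finally, put $\ell=w\sqrt{L\log L}$ and let M vary so that $(M-wL)/\ell\to\alpha\in\mathbb R$. Then*
$$\langle M_0\rangle/\ell\to\max(1,\alpha).$$

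At $\rho=w$ this gives $\langle M_0\rangle\sim w\sqrt{L\log L}$ and $1-s_0\sim\sqrt{\log L/L}$. The numerical fit in [3] was $\langle M_0\rangle\propto\sqrt L\,(\log L)^{0.7}$.

### C. Comparison with an open system

Generate the stationary process from independent Poisson clocks for the bulk moves and the chipping attempts. Whenever an attempt finds the chipper empty, launch a *ghost* monomer instead. Ghosts follow the bulk clocks and vanish on reaching the origin. They have no effect on the real mass.

Real and ghost monomers together form the *open system*, in which every attempt succeeds. Denote its bulk masses by $n_x\ge m_x$, their sum by W, and the ghost mass by $G=W-B$.

A single monomer performs a random walk with uniform stationary measure. It therefore spends a mean time 1 at each bulk site before returning to the origin. Hence $\langle n_x\rangle=w$ and $\langle m_x\rangle=ws_0$, so that
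$$\langle G\rangle=w(V-1)(1-s_0),\qquad \langle M_0\rangle=M-ws_0(V-1)=M-\langle W\rangle+\langle G\rangle.\tag1$$
Since $B\le\min(M,W)$, and $B=M$ when the chipper is empty,
$$\frac{\langle(W-M)_+\rangle}{w(V-1)}\le1-s_0\le P(W\ge M),\qquad\langle M_0\rangle\ge\langle(M-W)_+\rangle.\tag2$$

We record three further facts. First, two copies of the model driven by the same clocks preserve sitewise order. Thus $\langle M_0\rangle$ is nondecreasing in M.

Second, $G=W-M$ just after a ghost is launched. Considering the last such launch in a time interval I gives
$$\#\{\text{ghosts launched in }I\text{ and present at its end}\}\le\sup_{s\in I}\,(W(s)-M)_+.\tag3$$

Third, put $\Pi=\sum_\delta p(\delta)\langle m_{-\delta}^2\rangle$. Stationarity of $\langle M_0^2\rangle$ gives
$$2w\langle M_0\rangle=ws_0+\Pi+2\sum_\delta p(\delta)\langle M_0m_{-\delta}\rangle\ge\Pi.\tag4$$

The phase is now decided by the open system, through the following two criteria.

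**Criterion A.** *If $\operatorname{Var}W$ and $\sum_x\langle n_x^2\rangle$ are both $o(V^2)$, the system is in the NA phase for $\rho\le w$ and in the PA phase for $\rho>w$.*

The second hypothesis gives $m_{\max}/V\to0$. For $\rho>w$, Eq. (2) and Chebyshev's inequality give $s_0\to1$. Then $\langle G\rangle=o(V)$, so $M_0/V\to\rho-w$ in mean. By monotonicity in M, it follows that $\langle M_0\rangle/V\to0$ for $\rho\le w$. Equation (1) then gives $s_0\to\rho/w$.

**Criterion B.** *The system is in the UA phase for all ρ if the following two conditions hold.*

(i) *For each $r>0$, both $P(W\le rV)$ and $P(W\ge rV)$ are bounded away from zero for large L.*

(ii) *For each $\eta>0$ there is a K such that, for large L and with probability at least $1-\eta$, all but $\eta V$ of the mass W lies on K sites.*

By (i) and Eq. (2), $1-s_0\ge c$ and $\langle M_0\rangle\ge cV$. Hence $\limsup s_0<\min(1,\rho/w)$. It remains to show that aggregates coexist.

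Let N count the monomers of the open system that are launched during $(0,t)$ and are in the bulk at time t. Its mean ν increases continuously with t from 0 to $\langle W\rangle$. Choose t so that $\nu=\min(M/4,\langle W\rangle/2)$.

Count each pair of these monomers at the launch of its younger member. The number of possible partners then has mean at most ν, and is independent of the survival of the new monomer. This gives $\langle N(N-1)\rangle/2\le\nu^2$.

Now take one of the N monomers, launched at a time s with $W(s-)\le M/2$. It is real. Moreover $M_0(t)\ge M/2-1-N'$, where $N'$ counts those of the N that are younger. We sum over all such monomers and use the independence of $W(s-)$ from later clocks:
$$\langle BM_0\rangle\ge P(W\le M/2)\,\big[(M/2-1)\nu-\nu^2\big]\ge cV^2 .$$
As $B,M_0\le M$, both exceed $cV$ with probability bounded away from zero. Apply (ii) with η small enough. A positive fraction of B then lies on K sites, so $m_{\max}\ge\epsilon V$. This proves the criterion.

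## III. Fluctuations in the open system

In this Section, we express the mass of the open system through a dual process and derive the identities that control it.

### A. The dual process

Fix a set A of bulk sites. Put $\xi_t(x)=1$ if a monomer placed at x at time $-t$ is in A at time 0 without having visited the origin. Put $\xi_t(x)=0$ otherwise.

Reading the clocks backwards shows that ξ is a voter model started from A. Each $x\ne0$ copies $x+\delta$ at rate $p(\delta)$, while $\xi(0)=0$ throughout. The process dies out after a time ζ with exponential tails. Let $\mathcal L$ be its generator, $c_x$ the flip rate at x, and
$$|\xi|=\sum_x\xi(x),\qquad J=\sum_\delta p(\delta)\xi(\delta),\qquad D=\sum_{x\ne0}c_x,\qquad\Lambda=\int_0^\infty J\,dt .$$
Given the bulk clocks, $n(A)=\sum_{x\in A}n_x$ is Poisson with mean $w\Lambda$.

Since $\mathcal L|\xi|=-J$, the process $|\xi_t|+\int_0^tJ\,ds$ is a martingale. It makes unit jumps at total rate D. Hence
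$$\langle\Lambda\rangle=|A|,\qquad\operatorname{Var}n(A)=w|A|+w^2\Big\langle\int_0^\infty D\,dt\Big\rangle.\tag5$$

In $d=1$ an interval remains an interval, so $D\le2$. Its length falls by one at rate 1 and rises by one at rate at most 1. Comparison with the simple random walk gives, for any bias,
$$P(\zeta>t)\le C/\sqrt t\qquad\text{when }|A|=1.\tag6$$

### B. Hitting times and two identities

Let τ be the time at which a walker reaches the origin, and let $h(x)$ be its mean from the starting point $-x$. Let $a(x)$ be the same quantity for the symmetrised rates $[p(\delta)+p(-\delta)]/2$. With $\psi(k)=\sum_\delta p(\delta)(1-e^{ik\cdot\delta})$,
$$h(x)=\sum_{k\ne0}\frac{1-e^{-ik\cdot x}}{\psi(k)},\qquad a(x)=\sum_{k\ne0}\frac{1-e^{-ik\cdot x}}{\operatorname{Re}\psi(k)}.\tag7$$
The sums run over the wave vectors of the lattice in $(-\pi,\pi]^d$.

The spatial averages are $\bar h=\sum_{k\neq0}1/\psi$ and $\bar a=\sum_{k\neq0}1/\operatorname{Re}\psi$. Since $\operatorname{Re}\psi\asymp|k|^2$, we have $\bar a\asymp V\log L$ in $d=2$ and $\bar a\asymp V$ in $d\ge3$. Since $|1-\psi|\le1$, we have $\bar h\ge(V-1)/2$. Also $H=\max h\le2\sum_{k\ne0}1/|\psi|\le2\bar a$.

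The ratio $\bar a/\bar h$ converges to
$$\kappa=1\quad\text{(no bias)},\qquad\kappa=\frac{\int dk\,/\operatorname{Re}\psi}{\int dk\,\operatorname{Re}(1/\psi)}\quad(d\ge3).\tag8$$

Define $\epsilon_h=V^{-1}\sum_x|h/\bar h-1|$, and $\epsilon_a$ likewise. By Parseval's identity, $(\bar h\epsilon_h)^2$ and $(\bar a\epsilon_a)^2$ are at most $\sum_{k\ne0}(\operatorname{Re}\psi)^{-2}$. This sum is $O(L^4)$ in $d=2$ and $O(L^2V)$ in $d\ge3$. Thus $\epsilon_a=O(1/\log L)$ in $d=2$, and both $\epsilon_a$ and $\epsilon_h$ tend to zero in the cases covered by Result 2.

Summation by parts gives the first identity,
$$\mathcal L\sum_xh(x)\xi(x)=-|\xi|.\tag9$$
For the second, put $b=a/\bar a-1$ and $R=\sum_{x,y}b(x-y)\,\xi(x)(1-\xi(y))$. Then
$$\mathcal LR=D-\frac2{\bar a}|\xi|(V-|\xi|)+2J\sum_xb(x)\xi(x).\tag{10}$$

To derive Eq. (10), first let the origin update like any other site. For $x\ne y$, the product $\xi(x)(1-\xi(y))$ then evolves under the generator of two independent walks. It vanishes for $x=y$. The part of R containing a therefore has drift $-2|\xi|(V-|\xi|)/\bar a$.

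The remaining part is $-|\xi|(V-|\xi|)$. Its drift is the total flip rate $D+J$. Finally we subtract the flip of the origin, which has rate J and changes R by $1-2\sum_xb(x)\xi(x)$. This gives Eq. (10).

Because $\sum b=0$ and $\sum|b|=V\epsilon_a$, we also have
$$\Big|\sum_xb(x)\xi(x)\Big|\le\tfrac12V\epsilon_a,\qquad|R|\le\tfrac12V\epsilon_a|\xi|,\qquad|\Delta R|\le V\epsilon_a,\tag{11}$$
where Δ denotes the change in one flip.

## IV. Unpinned Aggregate phase

In this Section, we verify Criterion B without bias and for $d\ge3$, and we prove Result 2.

### A. Two and more dimensions

Let $d\ge3$, or let $d=2$ without bias. Define
$$F(\lambda)={}_0F_1(;\kappa;\kappa\lambda)=\prod_{n\ge1}(1+\lambda/\mu_n).$$
It satisfies $\lambda F''+\kappa F'=\kappa F$ and $F(0)=F'(0)=1$. We shall show that for each $\lambda>0$, uniformly in A,
$$\big\langle e^{-\lambda n(A)/wV}\big\rangle=\frac{F(\lambda(1-|A|/V))}{F(\lambda)}+o(1).\tag{12}$$

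We first need the bound
$$\Big\langle\int_0^\infty c_x\,dt\Big\rangle\le CV\quad\text{for every }x.\tag{13}$$
The values $\xi_t(x)$ and $\xi_t(x+\delta)$ can differ only if the paths from these sites, stopped at the origin, are still apart after time t. In $d\ge3$ the mean time for which they stay apart is at most $2H\le CV$. Without bias, the function a of their separation has drift at most $-1$ until they come together. The mean time is then at most $a(\delta)$, and $\sum_\delta p(\delta)a(\delta)=V-1$. This proves Eq. (13).

Put $Z=|\xi|/V$, $Y_t=\exp(-\lambda V^{-1}\int_0^tJ\,ds)$ and $u(z)=F(\lambda(1-z))$. The equation for F reads $u'+\lambda u=(1-z)u''/\kappa$. By Taylor expansion, the drift of $Yu(Z)$ is therefore
$$Yu''(Z)\Big[\frac D{2V^2}-\frac{(1-Z)J}{\kappa V}\Big]+O(D/V^3).\tag{14}$$
Set $\Phi_1=V^{-1}\sum_x(1-h(x)/\bar h)\xi(x)$ and $\Phi_2=R/V^2$. By Eqs. (9)–(11), the bracket equals
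$$\frac{1-Z}\kappa\,\mathcal L\Phi_1+\frac12\,\mathcal L\Phi_2+Z(1-Z)\Big(\frac1{\bar a}-\frac1{\kappa\bar h}\Big)+O(\epsilon_aJ/V).$$
The last two terms have vanishing time integrals in mean, because $\langle\int Z\,dt\rangle\le\bar h$ by Eq. (9) and $\langle\Lambda\rangle\le V$. So does the error term in Eq. (14), by Eq. (13).

For the first two terms, let $\Theta=Y\phi(Z)$ with φ any smooth function. The product rule gives
$$\Big\langle\int\Theta\,\mathcal L\Phi_i\,dt\Big\rangle=-(\Theta\Phi_i)_{t=0}-\Big\langle\int\Big[\Phi_i\,\mathrm{drift}(\Theta)+\sum_xc_x\,\Delta_x\Theta\,\Delta_x\Phi_i\Big]dt\Big\rangle,$$
where $\Delta_x$ is the change on flipping x. We have the bounds

- $|\Phi_1|\le\epsilon_h$ and $|\Phi_2|\le\epsilon_a$;
- $\mathrm{drift}(\Theta)=O(J/V+D/V^2)$ and $\Delta_x\Theta=O(1/V)$;
- $|\Delta_x\Phi_1|=|1-h(x)/\bar h|/V$ and $|\Delta_x\Phi_2|\le\epsilon_a/V$.

By Eq. (13), the right side is $O(\epsilon_h+\epsilon_a)$, which tends to zero.

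Integrating Eq. (14) over all times now yields $u(0)\langle e^{-\lambda\Lambda/V}\rangle=u(|A|/V)+o(1)$. As $n(A)$ is conditionally Poisson with mean $w\Lambda$, Eq. (12) follows.

Taking A to be the whole bulk shows that $W/wV$ converges in law to X, whose Laplace transform is $1/F$. (This law is familiar from hitting times of Bessel processes [13].) The variable X is continuous, has mean 1 and has support $[0,\infty)$. This gives condition (i).

The bounds in Result 2 follow from Eq. (2), on writing $\langle(W-M)_+\rangle=\langle W\rangle-M+\langle(M-W)_+\rangle$. For their asymptotics, put $X'=X-e_1/\mu_1$. As $r\to\infty$,
$$e^{\mu_1r}P(X\ge r)=\big\langle e^{\mu_1\min(r,X')}\big\rangle\to\prod_{n\ge2}(1-\mu_1/\mu_n)^{-1}<\infty .$$
Integrating over r gives the asymptotics of the lower bound.

For condition (ii), include each site in A independently with probability $z=\lambda^{-3/4}$. Let $wVW_\lambda$ be the total mass on sites with $n_x\le wV/\lambda$. Averaging over A,
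$$\big\langle e^{-\lambda n(A)/wV}\big\rangle=\Big\langle\prod_x\big[1-z(1-e^{-\lambda n_x/wV})\big]\Big\rangle\le\big\langle e^{-z\lambda W_\lambda/2}\big\rangle.$$
By Eq. (12), the left side tends to $\prod_n[1-z\lambda/(\lambda+\mu_n)]$. This is at least $1-Cz\sqrt\lambda$, because $\mu_n\ge cn^2$.

Now $z\sqrt\lambda\to0$ while $z\lambda\to\infty$. Hence $W_\lambda\to0$ in probability as $L\to\infty$ and then $\lambda\to\infty$. The remaining mass occupies at most $\lambda W/wV$ sites, which proves (ii).

### B. One dimension

Take unbiased motion, and let A be the whole bulk. Until the dual interval dies, the gaps between its two ends and the origin are independent reflected simple random walks. We write them as
$$S_i(t)-\min_{s\le t}S_i(s),\qquad i=1,2,$$
with $S_i$ free walks started at 0. The interval dies when the gaps add up to $L-1$.

The number of steps suppressed by reflection is $Q=-\min S_1-\min S_2$, and such steps occur at rate J. Thus $Q(\zeta)-\Lambda$ and $W-w\Lambda$ have mean square $O(L)$. It is enough to check (i) for $Q(\zeta)$.

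By Donsker's theorem and the full support of Wiener measure, each of the following events has probability bounded away from zero.

- Both paths $S_i(tL^2)/L$ stay within $1/10$ of $-rt$ for $t\le1$. The interval then survives this period, and $Q(\zeta)\ge(2r-1/5)L$.
- Both stay within $\eta<1/2$ of t for $t\le1$. The interval then dies in this period, and $Q(\zeta)\le2\eta L$.

This proves (i).

For (ii), split the monomers at age $\epsilon L^2$. A monomer survives to age t with probability at most $C/\sqrt t$, so the younger ones have mean total mass at most $C\sqrt\epsilon\,L$. An older one can be at x only if the dual process from $\{x\}$ survives for a time $\epsilon L^2$. By Eq. (6), the older ones occupy at most $C/\sqrt\epsilon$ sites on average. Markov's inequality gives (ii).

## V. Asymmetric model in two dimensions

In this Section, we establish the new transition and prove Result 3. We use the scales
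$$\gamma=V/\log L,\qquad\sigma=\sqrt{\gamma V}=V/\sqrt{\log L}.$$

The effect of the bias is that
$$H\le2\sum_{k\ne0}1/|\psi(k)|\le CV,\tag{15}$$
whereas $\bar a\asymp V\log L$. To prove this, let v be the mean drift, with $v_1\ne0$ say. Then
$$|\psi(k)|\ge c\,\big(|k|^2+|v_1\sin k_1+v_2\sin k_2|\big).$$
A shell $r/2<|k|\le r\le1$ contains $O(Lr)$ values of $k_2$. For each of them there are $O(Lr)$ values of $k_1$, and the corresponding values of $v_1\sin k_1$ are at least $c/L$ apart. The shell thus contributes at most $CLr\,[r^{-2}+L\log(2/r)]$. The sum over dyadic $r\ge2\pi/L$ is $O(L^2)$, and so is the contribution of $|k|>1$.

### A. The Pinned Aggregate phase

Consider
$$U=-R+\frac{2V}{\bar a}\sum_xh(x)\xi(x)+V\epsilon_a|\xi|.$$
Equations (9)–(11) and (15) give
$$\mathcal LU\le-D,\qquad|\Delta U|\le C\gamma,\qquad0\le U\le C\gamma|\xi|.$$

For $|\lambda|\le c/\gamma$, we claim that
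$$\exp\Big[\lambda\Big(|\xi_t|+\int_0^tJ\,ds\Big)+2\lambda^2U(\xi_t)\Big]\tag{16}$$
is a supermartingale. Each jump y of the exponent satisfies $y^2\le2\lambda^2$ and $e^y-1\le y+y^2$. The drift of (16), divided by its value, is therefore at most $2\lambda^2(\mathcal LU+D)\le0$.

It follows that $\langle e^{\lambda(\Lambda-|A|)}\rangle\le e^{C\lambda^2\gamma|A|}$. Including the Poisson fluctuations changes only the constants:
$$\big\langle e^{\lambda(n(A)-w|A|)}\big\rangle\le e^{C\lambda^2\gamma|A|},\qquad|\lambda|\le c/\gamma.\tag{17}$$

Expanding at $\lambda=0$ gives $\operatorname{Var}n(A)\le C\gamma|A|$. Thus $\operatorname{Var}W$ and $\sum_x\langle n_x^2\rangle$ are both $O(V^2/\log L)$. Criterion A applies, which proves Result 1 for $d=2$.

For $\rho>w$, take λ to be a small multiple of $1/\gamma$. Equations (2) and (17) give $1-s_0\le e^{-cV/\gamma}=L^{-c}$.

### B. The Non Aggregate phase

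We show that $\Pi\ge c\gamma$ for $\rho\le w$. By Eq. (4), this gives the lower bound $\langle M_0\rangle\ge c\gamma$.

Put $\Sigma=\sum_{x\ne0}m_x^2$. Coalescence and injection can only increase $\sum_{x\ne0}[H-h(-x)]m_x^2$. Stationarity of this sum therefore gives
$$\langle\Sigma\rangle\le H\Pi .$$
Also, $\langle m_xm_y\rangle\le\langle n_xn_y\rangle\le w^2$ for distinct bulk sites. Indeed, two monomers on different sites have never met, so they have moved as independent walkers. Dropping the condition that they do not meet gives the bound $w^2$.

For $\theta>0$, let g be the resolvent kernel of the symmetrised walk, normalised by $g(0)=1$:
$$g(x)\propto\sum_k\frac{e^{ik\cdot x}}{\theta+\operatorname{Re}\psi(k)}.$$
It is nonnegative and positive definite. The symmetrised generator maps it to $\theta g$ away from 0. Its spatial average satisfies $\bar g\ge1/(1+\theta\bar a)$.

Consider $E=\sum_{x,y\ne0}g(x-y)m_xm_y$. Positive definiteness gives $E\ge\bar gB^2$. There are three contributions to its drift.

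- Bulk jumps contribute $2\theta(E-\Sigma)$, if mass landing on the origin is at first kept in the sum.
- Removing that mass lowers E at a mean rate of at most $\Pi+2w^2V\bar g$.
- Injection raises E.

Stationarity therefore gives
$$2\bar g\,\big(\theta\langle B\rangle^2-w^2V\big)\le\Pi+2\theta\langle\Sigma\rangle\le(1+2\theta H)\,\Pi .$$
By Result 1, $\langle B\rangle\ge\rho V/2$ for large L. Choose $\theta=8w^2/\rho^2V$. Then $\theta H=O(1)$ and $\bar g\ge c/\log L$, so $\Pi\ge c\gamma$.

The upper bound for $\rho<w$ follows by monotonicity from the critical case, to which we now turn.

### C. The critical point

Let $\rho=w$, so that $M-\langle W\rangle=O(1)$.

*Lower bound.* The conditional mean of $W(0)$, given the clocks up to time $-t$, is $\sum_xn_x(-t)P_x(\tau>t)$ plus a deterministic term. This is a martingale as t decreases, and $\operatorname{Var}W$ is the mean of the sum of its squared jumps. Keeping only the jumps due to absorption,
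$$\operatorname{Var}W\ge\sum_\delta p(\delta)\langle n_{-\delta}^2\rangle\int_0^\infty P_{-\delta}(\tau>t)^2\,dt.\tag{18}$$

For a fixed $x\ne0$, the summand in Eq. (7) is $O(1/|k|)$, so the Riemann sums converge. Hence $h(-x)/V\to\mathcal G(0)-\mathcal G(x)$, where $\mathcal G(x)$ is the mean time spent at 0 by the transient walk on $\mathbb Z^2$ started at x.

This limit equals $\mathcal G(0)P_x(\tau=\infty)$. It is positive, because the walk can move far away without visiting 0, and $\mathcal G$ vanishes at infinity.

Since $h(-x)\le t+HP_x(\tau>t)$, we get $P_{-\delta}(\tau>t)\ge c$ for $t\le cV$. Equation (18) then yields $\operatorname{Var}W\ge cV\Pi\ge c\sigma^2$.

Equation (17) with $\lambda=\pm1/\sigma$ bounds the fourth central moment of W by $C\sigma^4$. Hölder's inequality now gives $\langle|W-\langle W\rangle|\rangle\ge c\sigma$. By Eq. (2), $\langle M_0\rangle\ge c\sigma$.

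*Upper bound.* We first control the increments of W. The mass absorbed during an interval of length u has the same dual description as $n(A)$, with two changes. The dual starts empty, and the origin is held at 1 for the first u units of dual time.

During that period, the events in which a site copies the origin have total rate 1. The change adds 1 to $\mathcal L|\xi|$, at most $C\gamma$ to $\mathcal LU$, and at most 1 to D. The process (16) is again a supermartingale once we subtract $(\lambda+C\lambda^2\gamma)\min(t,u)$ from its exponent. Thus Eq. (17) holds for the absorbed mass, with u in place of $|A|$.

The injected mass is Poisson with mean $wu$. Taking $\lambda=\pm c/\sqrt{\gamma u}$, we obtain
$$\big\langle[W(t+u)-W(t)]^4\big\rangle\le C\gamma^2u^2,\qquad u\ge\gamma .$$

Divide a window of length $T=2H\asymp V$ dyadically, down to a mesh of order σ. The largest increment at level j has mean at most $C2^{j/4}\sqrt{\gamma T2^{-j}}$. These bounds sum to $O(\sigma)$. Between mesh points, W rises by no more than the number of attempts, whose maximum over the window also has mean $O(\sigma)$. Hence
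$$\Big\langle\sup_{0\le s\le T}(W(s)-M)_+\Big\rangle\le C\sigma .$$

Cut the past into windows of length T and apply Eq. (3) to each. A ghost survives j further windows with conditional probability at most $2^{-j}$, by Markov's inequality and the Markov property. Summing over j gives $\langle G\rangle\le C\sigma$. By Eq. (1), $\langle M_0\rangle\le C\sigma$, which completes the proof of Result 3.

## VI. Asymmetric model in one dimension

In this Section, we complete the proof of Result 1 and then prove Result 4.

Suppose that $v=p(1)-p(-1)>0$. The right end of a dual interval has drift at most $-v$, so $\langle\zeta\rangle\le L/v$ for any initial interval. Equation (5) gives $\operatorname{Var}W\le CL$. For a single site, splitting at time L and using Eq. (6) gives $\langle\zeta\rangle\le C\sqrt L$. Hence $\sum_x\langle n_x^2\rangle\le CL^{3/2}$. Criterion A applies, and the proof of Result 1 is complete.

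From now on $p(1)=1$, so monomers return in the order of their launch. Starting from a time s, go back to the last ring of the clock at site $L-1$. Then go back to the preceding ring at site $L-2$, and continue down to site 1. Call the time reached $s-T(s)$.

The variable $T(s)$ is a sum of $L-1$ independent unit exponentials, and $s-T(s)$ is nondecreasing in s. The monomers in the bulk at time s are exactly those launched in $(s-T(s),s]$.

### A. The Pinned Aggregate phase

It follows that W is distributed as a sum of $L-1$ independent geometric variables of mean w, as is known for the open system [6]. By Eq. (2),
$$\frac{P(W>M)}{wL}\le1-s_0\le P(W\ge M).$$
For $\rho>w$, Cramér's theorem [14] gives the same exponential rate for both sides. It is the relative entropy of the geometric law of mean ρ with respect to that of mean w. This is the expression in Result 4.

### B. The Non Aggregate phase

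Let $\rho<w$. Site $L-1$ can be occupied only if the dual process started there reaches site 1. For this it must either survive for a time $L/2$, or move its left end $L-2$ steps within that time. By Eq. (6), the probability is at most $C/\sqrt L$. The Cauchy–Schwarz inequality and Eq. (4) give
$$2w\langle M_0\rangle\ge\langle m_{L-1}^2\rangle\ge\frac{(ws_0)^2}{P(m_{L-1}>0)}\ge c\sqrt L .$$

For the upper bound we use a queueing recursion. Start with all the mass on the chipper, and put $q=\lceil\sqrt L\rceil$ and $K=\lfloor M/q\rfloor$. Let $t_j$ and $r_j$ be the times at which the $(jq)$-th real monomer leaves and returns.

By the time $\max(t_{j-1},r_{j-K})$, the total supply to the chipper is at least $M+(j-K)q\ge jq$. So at most q further attempts are needed to reach $t_j$. By the strong Markov property, $f_j=\langle e^{\theta t_j}\rangle$ satisfies
$$f_j\le(1-\theta/w)^{-q}\big[f_{j-1}+(1-\theta)^{-(L-1)}f_{j-K}\big],\qquad j>K.$$

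Take $\theta=\beta/\sqrt L$ and $t_*=(L-1+\beta'\sqrt L)/K$. Induction gives $f_j=O(e^{\theta t_*j})$ as $j\to\infty$, provided that
$$(1-\theta/w)^{-q}\big[e^{-\theta t_*}+(1-\theta)^{-(L-1)}e^{-\theta t_*K}\big]\le1 .$$
As $L\to\infty$, the left side tends to $e^{\beta/w}\,[e^{-\beta/\rho}+e^{\beta^2/2-\beta\beta'}]$. Since $\rho<w$, this is less than 1 if β and then $\beta'$ are chosen large.

Jensen's inequality now gives $\limsup_j\langle t_j\rangle/j\le t_*$. By the ergodic theorem, $t_j/j\to q/ws_0$. Fatou's lemma therefore yields
$$ws_0\ge\frac q{t_*}\ge\frac{M-q}{L-1+\beta'\sqrt L}.$$
Inserting this in Eq. (1) gives $\langle M_0\rangle\le C\sqrt L$.

### C. The critical point

By Eq. (1), it suffices to prove that $\langle G\rangle=(1-\alpha)_+\ell+o(\ell)$. The logarithm in ℓ comes from the largest of about $\sqrt L$ nearly independent Gaussian delays in one circuit of the ring.

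By Doob's inequality for the attempt process, conditionally on the bulk clocks,
$$\Big\langle\sup_{|s|\le2L}|W(s)-wT(s)|\Big\rangle=O(\sqrt L)=o(\ell).\tag{19}$$
We may therefore work with $T(s)$.

*Upper bound.* Cover $[-2L,0]$ by a grid of mesh $\sqrt L$. Between grid points, T rises by at most $\sqrt L$. With $\theta=\sqrt{\log L/L}$, a union bound gives, for $y\ge0$,
$$P\Big(\sup_{[-2L,0]}T>L+\sqrt L+\sqrt{L\log L}+y\Big)\le3\sqrt L\,(1-\theta)^{-L}e^{-\theta(L+\sqrt{L\log L}+y)}\le Ce^{-\theta y}.$$
Integrate over y and use Eqs. (3) and (19). The ghosts launched in $[-2L,0]$ contribute at most $(1-\alpha)_+\ell+o(\ell)$ to $\langle G\rangle$. Older ghosts contribute $o(1)$.

*Lower bound.* We may assume $\alpha<1$. Fix a small $\eta>0$ and take times $s_i\in[0,\eta L]$ with spacing $u=\sqrt L\log L$. Let $\mathcal E_i$ be the event that both of the following hold:

- for every k, the backward path from $s_i$ is within $u/3$ of $s_i-k$ after k steps;
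- $T(s_i)\ge L+(1-\eta)\sqrt{L\log L}$.

These events depend on disjoint pieces of the clocks, so they are independent.

The first condition fails with probability at most $Ce^{-c\log^2L}$, by the exponential maximal inequality. The second has probability $L^{-(1-\eta)^2/2+o(1)}$. Here we use the moderate deviation theorem [14]: a sum of n independent unit exponentials exceeds $n+x\sqrt n$ with probability $e^{-(1+o(1))x^2/2}$ when $1\ll x\ll\sqrt n$.

There are $L^{1/2-o(1)}$ times $s_i$, so some $\mathcal E_i$ occurs with probability tending to one. At that time,
$$G\ge W-M\ge(1-\eta-\alpha-o(1))\,\ell .$$
With probability tending to one, $T(0)\le(1+\eta)L$. All these ghosts were then launched during $[-(1+\eta)L,\eta L]$. The mean number of ghosts launched in this interval is exactly $w(1-s_0)(1+2\eta)L$. By Eq. (1),
$$\liminf\frac{\langle G\rangle}\ell\ge\frac{1-\eta-\alpha}{1+2\eta}.$$
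Letting $\eta\to0$ completes the proof of Result 4.

## VII. Summary

We have shown that the phase of the single-chipper model is decided by the fluctuations of the total mass in the corresponding open system. If these are of the order of the volume, the system is in the UA phase at every density. This happens without bias, and for any bias when $d\ge3$. If they are smaller, there is an NA–PA transition at $\rho=w$. This happens with bias in $d=1$ and, contrary to the conclusion of [3], in $d=2$.

In two dimensions the mean mass on the chipper is within a logarithmic factor of $L^2$ even in the NA phase, which makes that phase hard to distinguish numerically from the UA phase. At the transition it is of order $L^2/\sqrt{\log L}$. For totally biased motion in one dimension, we found both the power of the logarithm and the amplitude at the critical point.

Some questions remain. We have bounded $s_0$ in the UA phase, but have not shown that it has a limit. In the two-dimensional NA phase, our bounds on $\langle M_0\rangle$ differ by a factor $\sqrt{\log L}$. We have not treated an extensive number of chippers.
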